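\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{$T$-count-optimal Quantum Search with a\\ Hierarchical Data-access Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grover's algorithm finds a marked record among $N$ with $O(\sqrt N)$ queries, but in its usual implementation every query requires a lookup in the whole table. With the best possible lookup circuits, the search then consumes at least about $N$ $T$ gates, as a linear scan does. We show that this cost can be reduced polynomially, and we determine by how much. We construct a hierarchical quantum data-access machine (QDAM) in which large blocks of data are moved rarely and small blocks often. For a classical table of $N$ records of $m$ bits, it gives a search with $(\pi/4+\epsilon)\sqrt N$ queries, $T$-depth $O(\sqrt N)$ and $T$-count $O((Nm)^{3/4})$, with all data access included. For a table held in qubits, the whole search takes $O(Nm)$ gates, the order of a single lookup. We prove matching lower bounds in both settings, for records longer than a small constant times $\log N$. They hold for all unitary Clifford+$T$ circuits, with unlimited Clifford gates, ancillas and catalyst states. Thus, when queries and $T$ gates are both counted, the cost of searching a classical table has exponent exactly $3/4$.
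\end{abstract}

\section{Introduction}\label{sec:intro}

Quantum search identifies one marked item among $N$ with about $(\pi/4)\sqrt N$ oracle queries~\cite{Grover97}, and this number is optimal~\cite{BBBV,Zalka}. When the items are stored records, the circuit must also deliver them to the oracle in superposition. In fault-tolerant quantum computation the cost of doing so is usually measured in $T$ gates, either by their number (the $T$-count) or by the number of their layers (the $T$-depth). Park \emph{et al.}~\cite{Park} built a quantum data-access machine (QDAM) of $T$-depth $O(\log N)$ and obtained a search of total $T$-depth $O(\sqrt N\log N)$. For $m$-bit records each call of their QDAM has $\Theta(Nm)$ $T$ gates, so the search has $\Theta(N^{3/2}m)$.

Individual lookups are now well understood. Mukhopadhyay~\cite{Mukho} lowered their $T$-depth to $O(\log\log N)$. Constant depth is possible with multi-qubit gates~\cite{Allcock}. Constant $T$-depth follows from catalytic rotations~\cite{Kim,KL} or, exactly and without catalysts, from the compiler of Folkertsma and Speelman~\cite{FS}. If the table is classical and is compiled into the circuit, the select-swap lookup of Low, Kliuchnikov and Schaeffer~\cite{LKS} has $T$-count $O(\sqrt{Nm})$; recent work improves its constant~\cite{MP} and treats sparse tables~\cite{Li}. Little room remains in this direction. One lookup needs about $\sqrt N$ $T$ gates for a generic classical table~\cite{LKS,GKW}, and $\Omega(N)$ for a table held in qubits~\cite{GKZ}. A search assembled from $\sqrt N$ lookups therefore has $T$-count at least about $N$ or $N^{3/2}$, respectively. Costs of this kind underlie the common view that Grover's algorithm does not help with actual databases~\cite{JR,Dalzell}.

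This work optimizes the search as a whole. We split the QDAM into levels and interleave them with amplitude amplification, so that most queries are preceded by very little data movement. The $T$-count becomes $O((Nm)^{3/4})$ for a classical table and $O(Nm)$ for a table held in qubits. The query count stays at $(\pi/4+\epsilon)\sqrt N$ and the $T$-depth is $O(\sqrt N)$ (Theorem~\ref{thm:upper} and Table~\ref{tab}). We then prove that both $T$-counts are optimal up to constant factors (Theorem~\ref{thm:lower}). The bound $\Omega((Nm)^{3/4})$ is the main technical result. Counting circuits cannot give it directly, because $O(\sqrt{Nm})$ $T$ gates already suffice to encode the whole table. We instead show that each short stretch of a circuit can be sensitive to only a few records, and we combine this fact over all length scales.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Data access & $T$-depth & \multicolumn{2}{c}{$T$-count}\\
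 & & table in qubits & classical table\\
\hline
Park \emph{et al.}~\cite{Park} & $\sqrt N\log N$ & $N^{3/2}$ & ---\\
Lookups of Refs.~\cite{LKS,Mukho} & $\sqrt N\log\log N$ & $N^{3/2}$ & $N$\\
Address decoding flattened by Ref.~\cite{FS} & $\sqrt N$ & $N^{3/2}$ & $N$\\
This work, upper bound & $\sqrt N$ & $N$ & $N^{3/4}$\\
This work, lower bound & & $N$ & $N^{3/4}$\\
\hline
\end{tabular}
\caption{Cost, outside the oracle, of a complete search with $O(\sqrt N)$ queries on records of $3\log_2N$ bits. Factors $N^{o(1)}$ are omitted from the $T$-counts.}
\label{tab}
\end{table}

Several ingredients are due to others. Nesting amplitude amplification so that expensive moves are rare is the idea of the spatial search of Aaronson and Ambainis~\cite{AA}, and related recursions appear in Refs.~\cite{HMW,Grover02,AdW}. Our loader combines the one-hot encoder of Ref.~\cite{Park} with the select-swap layout of Ref.~\cite{LKS}. The lower bound uses the hybrid argument~\cite{BBBV}, the Pauli-rotation form of a circuit~\cite{GKMR}, and a count of such circuits in the manner of Refs.~\cite{LKS,GKW}. It also uses the matrix Chernoff inequality~\cite{Tropp}; see Ref.~\cite{LMW} for an earlier use of matrix concentration in a quantum lower bound. To our knowledge, neither a sublinear $T$-count for this problem nor the matching lower bound was known.

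\section{Problem setting}\label{sec:problem}

A table is a list $\xi=(\xi_0,\dots,\xi_{N-1})$ of records $\xi_x\in\{0,1\}^m$. Throughout, $N=2^n$ is sufficiently large and
\begin{equation}
n\le m\le N^{1/3}.
\end{equation}
The search criterion is a function $f:\{0,1\}^m\to\{0,1\}$. It is available only through \emph{queries}, that is, applications of
\begin{equation}
\cO\ket z=(-1)^{f(z)}\ket z
\end{equation}
to $m$ qubits. The oracle sees a record and not its index, so all data access is the responsibility of the circuit.

\begin{definition}\label{def:search}
Given a table $\xi$ and an oracle such that $f(\xi_\tau)=1$ for exactly one index $\tau$, the \emph{search problem} is to output $\tau$. \emph{Key search} is the special case $\cO=\id-2\ket y\bra y$, where $y=\xi_\tau$.
\end{definition}

In key search, $\cO$ is the target reflection of Ref.~\cite{Park}. Our algorithms solve the general problem, and our lower bounds hold already for key search.

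We consider two ways of storing the table. In the \emph{register model}, which is that of Ref.~\cite{Park}, the table is a basis state $\ket\xi$ of $Nm$ qubits and the gates do not depend on it. In the \emph{compiled model}, which is that of Ref.~\cite{LKS}, the table is classical and the gates may depend on it in any way. In both models a circuit consists of Clifford gates, $T$ gates and queries, and is measured only at the end. Its gates do not depend on $f$.

\section{Quantum search with a hierarchical QDAM}\label{sec:alg}

Divide the table into $B$ blocks of $M=2^\ell$ records, so that $N=BM$. The circuit has $n$ index qubits. The lowest $\ell$ of them, $q_1,\dots,q_\ell$, select a position within a block, and the others select the block. There is also a \emph{cache} of $M$ slots of $m$ qubits each. Every query acts on slot $0$.

In the register model we take $B=1$, and the cache is the table itself. In the compiled model the cache starts in the all-zero state, and $B$ is the power of two with
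\begin{equation}\label{eq:B}
\sqrt{Nm}\le B<2\sqrt{Nm}.
\end{equation}
Some of the levels $k=1,\dots,\ell$ are designated as \emph{amplifying}; we choose them in Sec.~\ref{sec:upper}. Let $\cR_k=2\ket{0^k}\bra{0^k}-\id$ act on the lowest $k$ index qubits. The search is given in Algorithm~\ref{alg}, and its parts are described below.

\begin{algorithm}[H]
\caption{Quantum search with a hierarchical QDAM}\label{alg}
\begin{algorithmic}[1]
\State Define $\cA_0=\id$
\For{$k=1$ to $\ell$}
\State Define $\cG_k=\cA_{k-1}\cS_kH_k$
\State Define $\cA_k=\cG_k\cR_k\cG_k^\dagger\cO\,\cG_k$ if level $k$ is amplifying, and $\cA_k=\cG_k$ otherwise
\EndFor
\State Define $\cA=\cA_\ell\,\cL\,H^{\otimes(n-\ell)}$ \Comment{Hadamard gates on the block index}
\State Initialize the index to $\ket{0^n}$ and apply $(\cA\cR_n\cA^\dagger\cO)^r\cA$
\State Apply $(\cV_\ell\cL)^\dagger$ \Comment{Restores the cache}
\State Measure the index and return it
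\end{algorithmic}
\end{algorithm}

(i) \emph{Block loading.}---In the compiled model, $\cL$ adds block $b$ to the cache, bitwise modulo $2$, when the block index is $b$. It first computes the one-hot encoding of $b$ on $B$ ancillas. For every $b'$, it then applies a CNOT from ancilla $b'$ to each cache qubit at which block $b'$ has a $1$. Finally it uncomputes the encoding. The table enters only through these CNOT gates. In the register model $\cL=\id$.

(ii) \emph{Routing.}---Controlled on $q_k$, the gate $\cS_k$ exchanges slots $j$ and $j+2^{k-1}$ for all $0\le j<2^{k-1}$. Hence
\begin{equation}
\cV_k=\cS_1\cS_2\cdots\cS_k
\end{equation}
moves the content of slot $x=\sum_{j\le k}q_j2^{j-1}$ to slot $0$. A conventional search would apply all of $\cV_\ell\cL$ before each query and undo it afterwards.

(iii) \emph{Growth.}---The operation $\cA_k$ is a partial search of the first $2^k$ slots. To double its range, $\cG_k$ applies a Hadamard gate $H_k$ to $q_k$, brings the selected half to the front, and runs $\cA_{k-1}$ there. That half stays in place during all the queries of $\cA_{k-1}$.

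(iv) \emph{Inner amplification.}---At an amplifying level, one round of amplitude amplification~\cite{BHMT} is applied to $\cG_k$. The reflection $\cR_k$ involves no data qubits. The next lemma shows that this is sufficient.

\begin{lemma}\label{lem:stage}
For every content $z$ of the first $2^k$ slots, there is a unitary $A_k^z$ on $q_1,\dots,q_k$ such that, for all index states $\ket\phi$,
\begin{equation}\label{eq:stage}
\cA_k\ket\phi\ket z=\cV_k\,(A_k^z\ket\phi)\ket z.
\end{equation}
If $f(z_x)=1$ for exactly one slot $x$, then $\bra xA_k^z\ket{0^k}=s_k$. Here $s_0=1$ and, with $t_k=s_{k-1}/\sqrt2$,
\begin{equation}\label{eq:rec}
s_k=\begin{cases}3t_k-4t_k^3&\text{if level $k$ is amplifying},\\ t_k&\text{otherwise}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Write $z=(z^0,z^1)$ in halves. When $q_k=b$, the gate $\cS_k$ places $z^b$ in front. Since $\cV_k=\cV_{k-1}\cS_k$, the induction hypothesis gives
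\[
\cG_k\ket\phi\ket z=\cV_k(G\ket\phi)\ket z,\qquad
G=\Big(\sum_{b=0,1}\ket b\bra b\otimes A_{k-1}^{z^b}\Big)H_k .
\]
The marked amplitude of $G\ket{0^k}$ is $t_k$. This settles the non-amplifying case.

Next, $\cV_k^\dagger\cO\cV_k\ket x\ket z=(O^z\ket x)\ket z$, where $O^z\ket x=(-1)^{f(z_x)}\ket x$. At an amplifying level, Eq.~\eqref{eq:stage} therefore holds with $A_k^z=G\cR_kG^\dagger O^zG$. This is ordinary amplitude amplification on the index qubits. It changes the marked amplitude from $t_k=\sin\alpha$ to $\sin3\alpha=3t_k-4t_k^3$.
\end{proof}

(v) \emph{Outer amplification.}---Let $\ket c$ be the initial state of the cache, and let $\xi^{(b)}$ be block $b$. Lemma~\ref{lem:stage} gives
\[
\cA\ket\phi\ket c=\cV_\ell\cL\,(A\ket\phi)\ket c,\qquad
A=\Big(\sum_b\ket b\bra b\otimes A_\ell^{\xi^{(b)}}\Big)H^{\otimes(n-\ell)}.
\]
Moreover, $\cO$ multiplies $\cV_\ell\cL\ket x\ket c$ by $(-1)^{f(\xi_x)}$. Lines 7 and 8 thus perform amplitude amplification of $A$ on the index and return the cache to $\ket c$. Define $\theta$ and $r$ by
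\begin{equation}\label{eq:theta}
\sin\theta=\bra\tau A\ket{0^n}=\frac{s_\ell}{\sqrt B},\qquad r=\Big\lfloor\frac{\pi}{4\theta}\Big\rfloor .
\end{equation}
Our choice of levels will make $s_\ell$ positive. Since $|(2r+1)\theta-\pi/2|\le\theta$, the algorithm returns $\tau$ with probability
\begin{equation}\label{eq:succ}
\sin^2\big((2r+1)\theta\big)\ge\cos^2\theta\ge1-s_\ell^2 .
\end{equation}

\section{Analysis: optimal non-Clifford cost}\label{sec:analysis}

\subsection{Cost of a complete search}

Park \emph{et al.} multiply the number of queries by the $T$-depth of one iteration. The intervals between our queries are unequal, so we use totals. Let $Q$ be the number of queries. Let $T_c$ and $T_d$ be the $T$-count and the $T$-depth of the entire circuit outside the queries. If the oracle has $T$-count $c_f$ and $T$-depth $d_f$, then the full costs are at most
\begin{equation}\label{eq:full}
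T_c+c_fQ\qquad\text{and}\qquad T_d+d_fQ .
\end{equation}
The second quantity corresponds to the runtime cost of Ref.~\cite{Park}.

A lower bound must involve $Q$ as well as $T_c$, since a linear scan has $Q=N$ and $T_c=0$. We use the \emph{weight}
\begin{equation}
W=T_c+(m+1)Q .
\end{equation}
An exact target reflection has $T$-count $\Theta(m)$~\cite{BCHK}. For key search, $W$ is therefore the full $T$-count up to a constant factor.

\subsection{Optimization of $T$-count and $T$-depth}\label{sec:upper}

\emph{Choice of the amplifying levels.}---The choice has to meet three needs. The amplitudes must stay small, so that the cubic term in Eq.~\eqref{eq:rec} wastes few queries. The highest levels must dominate the gate count, and the lowest levels must dominate the depth. We meet them by letting the amplitude decay over the lower half of the levels and recover over the upper half.

Fix $0<\delta\le1/2$, and let $N$ be large enough that $\delta\sqrt M\ge1$. Put
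\begin{equation}
g(k)=\frac k2-\frac{\min\{k,\ell-k\}}4,\qquad
h_k=\max\big\{0,\lfloor\log_3(\delta\,2^{g(k)})\rfloor\big\}.
\end{equation}
The increments of $g$ lie in $[1/4,3/4]$. Hence $h_k-h_{k-1}\in\{0,1\}$, and also $h_0=0$. We make level $k$ amplifying exactly when $h_k>h_{k-1}$.

\emph{Amplitude.}---Let $\sigma_k=3^{h_k}2^{-k/2}$, which is the value $s_k$ would have without the cubic term. At an amplifying level $h_k\ge1$, so
\[
\sigma_k\le\delta\,2^{-\min\{k,\ell-k\}/4}.
\]
By Eq.~\eqref{eq:rec}, the ratio $s_k/\sigma_k$ starts at $1$, is multiplied by $1-4t_k^2/3$ at each amplifying level, and is unchanged at the other levels. By induction $0<s_k\le\sigma_k$, and $t_k\le\sigma_k/3$ at amplifying levels. Consequently
\[
\sum_{k\text{ amplifying}}\frac43t_k^2\le\frac{4\delta^2}{27}\cdot\frac{2}{1-2^{-1/2}}\le2\delta^2 .
\]
Since $g(\ell)=\ell/2$ and $\delta\sqrt M\ge1$, we have $\delta/3<\sigma_\ell\le\delta$. Therefore
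\begin{equation}\label{eq:amp}
\frac\delta6\le(1-2\delta^2)\sigma_\ell\le s_\ell\le\delta .
\end{equation}
By Eqs.~\eqref{eq:theta} and \eqref{eq:succ}, the search fails with probability at most $\delta^2$, and $2r+1=O(\sqrt B/\delta)$.

\emph{Queries.}---If $\cA_k$ makes $Q_k$ queries, then $Q_k=3Q_{k-1}+1$ at amplifying levels and $Q_k=Q_{k-1}$ otherwise. Thus $2Q_\ell+1=3^{h_\ell}=\sigma_\ell\sqrt M$. The total is $Q=(2r+1)Q_\ell+r$, so
\[
2Q+1=(2r+1)\sigma_\ell\sqrt M\le\frac{(2r+1)\sin\theta}{1-2\delta^2}\sqrt N .
\]
Using $(2r+1)\theta\le\pi/2+\theta$ and $\theta\le2\delta$, we obtain
\begin{equation}\label{eq:Q}
Q\le\frac{\pi/4+\delta}{1-2\delta^2}\sqrt N .
\end{equation}

\emph{Cost of $\cA_\ell$.}---To implement $\cS_k$, copy $q_k$ onto $2^{k-1}m$ ancillas with a CNOT tree, apply that many controlled swaps in parallel, and uncompute the copies. This takes $O(2^km)$ gates, $T$-depth $O(1)$ and depth $O(k+\log m)$. The reflection $\cR_k$ takes $O(k)$ gates with a ladder of Toffoli gates. All these Clifford+$T$ implementations are exact.

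Apart from its calls to level $k-1$, the circuit $\cA_k$ contains at most three copies of $\cS_kH_k$ or its inverse, one $\cR_k$ and one query. We have $3^{h_\ell}\le\delta2^{g(\ell)}$ and $3^{h_k}>\delta2^{g(k)}/3$. The number of occurrences of $\cA_k$ or $\cA_k^\dagger$ in $\cA_\ell$ is therefore
\begin{equation}\label{eq:freq}
3^{h_\ell-h_k}\le3\cdot2^{g(\ell)-g(k)}=3\min\big\{2^{3(\ell-k)/4},\ \sqrt M\,2^{-k/4}\big\}.
\end{equation}
The first entry of the minimum bounds the number of gates of $\cA_\ell$ by
\begin{equation}\label{eq:count}
\sum_{k=1}^\ell2^{3(\ell-k)/4}\,O(2^km)=O(Mm)\sum_{k=1}^{\ell}2^{-(\ell-k)/4}=O(Mm).
\end{equation}
The second entry bounds its $T$-depth by
\begin{equation}\label{eq:depth}
\sqrt M\sum_{k=1}^\ell2^{-k/4}\,O(k)=O(\sqrt M).
\end{equation}
In the same way, its depth including Clifford gates is $O(\sqrt M\log m)$.

\emph{Cost of $\cL$.}---The one-hot encoding is produced by routing a single $1$ through $\log_2B$ layers of controlled swaps, of sizes $1,2,4,\dots,B/2$. With the controls copied as above, this takes $O(B)$ gates and $T$-depth $O(\log B)$. Writing the block takes at most $Nm$ CNOT gates and no $T$ gates.

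\emph{Total cost.}---The search applies $\cA$, $\cA^\dagger$ and $\cR_n$ a total of $O(\sqrt B/\delta)$ times. Line 8 costs no more than one application of $\cA$. Hence
\begin{equation}\label{eq:total}
T_c=O\Big(\frac{\sqrt B}{\delta}\,(B+Mm)\Big),\qquad
T_d=O\Big(\frac{\sqrt B}{\delta}\,(\sqrt M+n)\Big).
\end{equation}
In the register model $B=1$ and $M=N$. In the compiled model, Eq.~\eqref{eq:B} gives $Mm\le B$ and $M>N^{1/3}/2$, so $T_c=O(B^{3/2}/\delta)$. In both models $n=O(\sqrt M)$. Taking $\delta$ to be a small constant multiple of $\epsilon$, we have proved the following.

\begin{theorem}\label{thm:upper}
Fix $0<\epsilon<1$. In both storage models, the search problem is solved with probability at least $1-\epsilon$ by a unitary Clifford+$T$ circuit, with ancillas initialized to $\ket0$, that has
\[
Q\le(\pi/4+\epsilon)\sqrt N,\qquad T_d=O(\sqrt N/\epsilon).
\]
\begin{enumerate}
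\item[(a)] In the compiled model, $T_c=O((Nm)^{3/4}/\epsilon)$ and the circuit has $O(\sqrt{Nm})$ qubits.
\item[(b)] In the register model, the circuit has $O(Nm/\epsilon)$ gates of all kinds, $O(Nm)$ qubits and depth $O(\sqrt N\log m/\epsilon)$ outside the queries. It leaves the table unchanged.
\end{enumerate}
\end{theorem}

\subsection{Matching lower bounds}\label{sec:lower}

We now consider key search and give the circuit additional power. It may have any number of qubits and may use controlled queries. Its initial state and its final measurement are arbitrary, and both may depend on the table, though not on the key. Catalysts and precomputed superpositions of the data are therefore free. By purification we take the initial state to be pure.

Fix $\eta>0$ and put $\kappa=\eta/(3+2\eta)$. We draw the records independently and uniformly from $\{0,1\}^m$. The following form of the matrix Chernoff inequality is a consequence of Theorem~1.1 of Ref.~\cite{Tropp}. Let $X_x$ be independent random $D\times D$ matrices with $0\le X_x\le\id$ and $\sum_x\mathbb E X_x\le\mu\id$. Then, for $u\ge\mu$,
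\begin{equation}\label{eq:chernoff}
\Pr\Big[\big\|\textstyle\sum_xX_x\big\|\ge u\Big]\le D\,(e\mu/u)^u .
\end{equation}

\emph{Normal form.}---Move all Clifford gates to the end of the circuit and absorb them into the measurement. What remains is a sequence of \emph{steps} of two kinds. A $T$ gate becomes a rotation
\[
\frac{\id+P}2+e^{i\pi/4}\,\frac{\id-P}2,
\]
where $P$ is a Hermitian Pauli operator. (A $T^\dagger$ gate is a $T$ gate times a Clifford gate.) A controlled query with key $y$ becomes $\id-2\Pi_y$, where
\[
\Pi_y=\frac{\id-P_0}2\prod_{j=1}^m\frac{\id+(-1)^{y_j}P_j}2
\]
and $P_0,\dots,P_m$ are commuting Hermitian Pauli operators. The projectors $\Pi_y$ of one query are mutually orthogonal. An uncontrolled query is the case of a control qubit in the state $\ket1$. We give a rotation weight $1$ and a query weight $m+1$, so the total weight is $W$. We also introduce the \emph{empty key} $\varnothing$, with $\Pi_\varnothing=0$.

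\emph{Sensitivity of a segment.}---A \emph{segment} $I$ is a sequence of consecutive steps. Let $U_y^I$ be their product for the key $y$. Let $\ket{\psi_I}$ be the state just before $I$ when the circuit runs with the empty key. Define
\begin{equation}
a_I(y)=\norm{(U_y^I-U_\varnothing^I)\ket{\psi_I}},\qquad
E_y^I=\tfrac14(U_y^I-U_\varnothing^I)^\dagger(U_y^I-U_\varnothing^I).
\end{equation}
Then $0\le E_y^I\le\id$ and $a_I(y)^2=4\bra{\psi_I}E_y^I\ket{\psi_I}$. If $I$ consists of $I_1$ followed by $I_2$, then
\[
U_y^I-U_\varnothing^I=U_y^{I_2}(U_y^{I_1}-U_\varnothing^{I_1})+(U_y^{I_2}-U_\varnothing^{I_2})U_\varnothing^{I_1},
\]
and so
\begin{equation}\label{eq:sub}
a_I(y)\le a_{I_1}(y)+a_{I_2}(y).
\end{equation}

Suppose that $I$ contains $q$ queries. A single rotation has sensitivity $0$. For a single query, the squared sensitivities sum over $y$ to at most $4$. Equation~\eqref{eq:sub} and the Cauchy--Schwarz inequality give $\sum_ya_I(y)^2\le4q^2$. This argument applies to any unit vector in place of $\ket{\psi_I}$, so
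\begin{equation}\label{eq:bbbv}
\sum_{y\in\{0,1\}^m}E_y^I\le q^2\,\id .
\end{equation}

Write $a(y)$ for the sensitivity of the entire circuit. Let $p_x$ be the probability of the output $x$ with the key $\xi_x$, and let $p_x^\varnothing$ be its probability with the empty key. The triangle inequality gives $p_x\le\sqrt{p_x}\le\sqrt{p_x^\varnothing}+a(\xi_x)$. Since $\sum_xp_x^\varnothing\le1$, the average success probability satisfies
\begin{equation}\label{eq:pbar}
\bar p:=\frac1N\sum_xp_x\le\frac1{\sqrt N}+\frac1N\sum_xa(\xi_x).
\end{equation}

\emph{Compression of a segment.}---The next lemma removes all dependence on the number of qubits.

\begin{lemma}\label{lem:compress}
Let $w\ge3$ be an integer. For every segment $I$ of weight at most $w$, there are a Clifford unitary $C$ and a segment $I'$ on $w$ qubits, of the same weight, such that
\[
U_y^I=C^\dagger(U_y^{I'}\otimes\id)\,C
\]
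for all keys, including $\varnothing$. There are at most $2^{3w^2}$ segments of weight at most $w$ on $w$ qubits.
\end{lemma}

\begin{proof}
Add idle qubits if there are fewer than $w$. The segment involves at most $w$ Pauli operators. Their binary labels span a space with a basis of $j$ symplectic pairs and $j'$ vectors orthogonal to the whole span, where $2j+j'\le w$. This basis extends to a symplectic basis of the full label space. Hence some Clifford unitary $C$ conjugates all these operators into Pauli operators on the first $j+j'\le w$ qubits. Their images define $I'$.

A segment on $w$ qubits is determined by its list of signed Pauli operators, each tagged as belonging to a rotation or to a query. The grouping is determined because each query has exactly $m+1$ operators. Padding the list to length $w$ with blanks gives at most $(4^{w+1}+1)^w\le2^{3w^2}$ possibilities.
\end{proof}

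\emph{Short segments are sensitive to few records.}---The following statement holds for all circuits simultaneously. It therefore applies to a circuit that is chosen after the table has been drawn.

\begin{lemma}\label{lem:heavy}
Let $m\ge(3/2+\eta)n$ and $K=25/\kappa$. With probability at least $1-2^{-m^2}$, the table has the following property. For every integer $w$ with $m<w\le\sqrt{Nm}$, and every segment $I$ of weight at most $w$ in any circuit with any initial state,
\begin{equation}
\big|\{x:\ a_I(\xi_x)\ge w^{-1/2}\}\big|\le\frac{Kw^2}m .
\end{equation}
\end{lemma}

\begin{proof}
First fix $w$ and a segment $I'$ of weight at most $w$ on $w$ qubits. On $w$ copies of these qubits, a space of dimension $2^{w^2}$, define
\[
F_y=\id-(\id-E_y^{I'})^{\otimes w}.
\]
Then $0\le F_y\le\id$. The $w$ copies of $E_y^{I'}$ commute, and $1-\prod_j(1-e_j)\le\sum_je_j$ for numbers $e_j\in[0,1]$. Thus $F_y$ is at most the sum of these copies, and Eq.~\eqref{eq:bbbv} gives $\sum_yF_y\le w^3\id$.

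Apply Eq.~\eqref{eq:chernoff} to $X_x=F_{\xi_x}$, with
\[
\mu=Nw^32^{-m},\qquad u=\frac{5w^2}{\kappa m}.
\]
The hypothesis on $m$ is equivalent to $N^{3/2}\le2^{(1-2\kappa)m}$. For large $N$ it follows that
\[
\frac{e\mu}u\le\frac{Nwm}{2^m}\le m^{3/2}\,2^{-2\kappa m}\le2^{-\kappa m}.
\]
The probability that $\norm{\sum_xF_{\xi_x}}\ge u$ is thus at most $2^{w^2}2^{-5w^2}$. Take a union bound over the $2^{3w^2}$ segments and over $w$. Except with probability $\sum_{w>m}2^{-w^2}\le2^{-m^2}$, we have
\begin{equation}\label{eq:good}
\Big\|\sum_xF_{\xi_x}\Big\|<u\qquad\text{for all $w$ and all $I'$}.
\end{equation}

Assume Eq.~\eqref{eq:good}, and let $I$ be any segment of weight at most $w$. Take $C$ and $I'$ from Lemma~\ref{lem:compress}, and let $\rho$ be the reduced state of $C\ket{\psi_I}$ on the first $w$ qubits. If $a_I(y)\ge w^{-1/2}$, then $\operatorname{Tr}(\rho E_y^{I'})\ge1/(4w)$. Hence
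\[
\operatorname{Tr}(\rho^{\otimes w}F_y)\ge1-\Big(1-\frac1{4w}\Big)^w\ge1-e^{-1/4}>\frac15 .
\]
By Eq.~\eqref{eq:good}, this holds with $y=\xi_x$ for at most $5u=Kw^2/m$ indices $x$.
\end{proof}

\emph{Summation over scales.}---Fix a table with the property of Lemma~\ref{lem:heavy}, and any circuit of weight $W$. Put $w_j=2^{j+1}(m+1)$, and let $J$ be the largest $j$ with $w_j\le\sqrt{Nm}$. Then $w_J>\sqrt{Nm}/2$.

Let the \emph{position} $v$ of a step be the total weight of the steps before it. For $0\le j\le J$, group together the steps with the same value of $\lfloor2v/w_j\rfloor$, and call these groups the segments of \emph{scale} $j$. Each has weight at most $w_j/2+m\le w_j$. For $j\ge1$, each is the union of at most two segments of scale $j-1$. The number of segments of scale $j$ is at most
\begin{equation}\label{eq:number}
\frac{2W}{w_j}+1\le\frac{2W'}{w_j},\qquad W':=W+\sqrt{Nm}.
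\end{equation}

Call an index $x$ \emph{heavy} for a segment $I$ of scale $j$ if $a_I(\xi_x)\ge w_j^{-1/2}$. Let $\nu_j(x)$ be the number of segments of scale $j$ for which $x$ is heavy. Lemma~\ref{lem:heavy} and Eq.~\eqref{eq:number} give
\begin{equation}\label{eq:nu}
\sum_x\nu_j(x)\le\frac{2KW'w_j}m .
\end{equation}

For each $x$ we choose a separate partition of the circuit. Start with the segments of scale $J$. Whenever $x$ is heavy for a current segment of scale $j\ge1$, replace that segment by its parts of scale $j-1$. The final partition has three kinds of segments:
\begin{itemize}
\item At most $2W'/w_J$ segments of scale $J$ for which $x$ is not heavy. Each has sensitivity below $w_J^{-1/2}$.
\item For each $j\ge1$, at most $2\nu_j(x)$ segments of scale $j-1$ for which $x$ is not heavy. Each has sensitivity below $w_{j-1}^{-1/2}=\sqrt2\,w_j^{-1/2}$.
\item At most $\nu_0(x)$ segments of scale $0$ for which $x$ is heavy. Each has sensitivity at most $2$.
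\end{itemize}
Equation~\eqref{eq:sub} now yields
\[
a(\xi_x)\le\frac{2W'}{w_J^{3/2}}+\sum_{j=1}^J\frac{2\sqrt2\,\nu_j(x)}{\sqrt{w_j}}+2\nu_0(x).
\]
Average this over $x$ and use Eq.~\eqref{eq:nu}:
\begin{align}
\frac1N\sum_xa(\xi_x)
&\le\frac{2W'}{w_J^{3/2}}+\frac{4\sqrt2\,KW'}{Nm}\sum_{j=1}^J\sqrt{w_j}+\frac{4KW'w_0}{Nm}\nonumber\\
&\le(6+20K+16K)\,\frac{W'}{(Nm)^{3/4}}.\label{eq:sum}
\end{align}
For the first term we used $w_J>\sqrt{Nm}/2$. For the second we used $\sum_j\sqrt{w_j}\le(Nm)^{1/4}/(1-2^{-1/2})$. For the third we used $w_0\le4m$ and $N\ge(Nm)^{3/4}$, which follows from $m\le N^{1/3}$. Together with Eq.~\eqref{eq:pbar}, this gives
\begin{equation}\label{eq:final}
\bar p\le(7+36K)\,\frac{W+\sqrt{Nm}}{(Nm)^{3/4}} .
\end{equation}

A key satisfies the promise of Definition~\ref{def:search} if it occurs exactly once in the table. The expected fraction of indices whose record is repeated is at most $N2^{-m}\le N^{-1/2}$. By Markov's inequality, this fraction is $o(1)$ for almost all tables. For such tables, a circuit that succeeds with probability $2/3$ on every valid key has $\bar p\ge2/3-o(1)$. Equation~\eqref{eq:final} then forces $W=\Omega((Nm)^{3/4})$.

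\emph{The register model.}---Here the steps do not depend on the table, so one scale is enough and no union bound is needed. Let $m\ge(2+\eta)n$, and suppose that
\[
W\le w:=\lfloor\kappa Nm/200\rfloor .
\]
In particular $Q\le N$. Compress the entire circuit to a segment $I'$ on $w$ qubits. Apply Eq.~\eqref{eq:chernoff} to $X_x=E_{\xi_x}^{I'}$, with $u=N/100$ and $\mu=N^32^{-m}$; this value of $\mu$ is valid by Eq.~\eqref{eq:bbbv}. For large $N$,
\[
\frac{e\mu}u\le100e\cdot2^{-\eta m/(2+\eta)}\le2^{-\kappa m}.
\]
Hence $\norm{\sum_xX_x}<N/100$, except with probability $2^{w-\kappa Nm/100}=o(1)$.

When this norm bound holds, $\sum_xa(\xi_x)^2\le N/25$ for every initial state, including one that contains $\ket\xi$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:pbar}, we get $\bar p\le N^{-1/2}+1/5$. The records are also all distinct with probability $1-o(1)$. The circuit therefore succeeds with probability less than $2/3$ on some valid instance. We have proved the following.

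\begin{theorem}\label{thm:lower}
Fix $\eta>0$. Consider circuits that solve key search with probability at least $2/3$. They may use any number of Clifford gates and ancillas, and any initial state that is independent of the key.
\begin{enumerate}
\item[(a)] In the compiled model with $m\ge(3/2+\eta)n$, for a $1-o(1)$ fraction of all tables, every such circuit has
\[
T_c+(m+1)Q=\Omega\big((Nm)^{3/4}\big).
\]
\item[(b)] In the register model with $m\ge(2+\eta)n$, every such circuit has
\[
T_c+(m+1)Q=\Omega(Nm).
\]
\end{enumerate}
The implied constants depend only on $\eta$.
\end{theorem}

Both proofs bound an average success probability, so the theorem also covers random mixtures of circuits. The threshold $3/2$ in part (a) cannot be lowered for key search. If $m\le(3/2-\eta)n$, then Grover search over all of $\{0,1\}^m$ finds the key with weight $O(m2^{m/2})=o(N^{3/4})$, and its index can be looked up classically.

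\subsection{Total cost and the attainable speedup}

In Theorem~\ref{thm:upper}, the queries contribute $O(m\sqrt N)=o((Nm)^{3/4})$ to the weight. In the ranges of Theorem~\ref{thm:lower}, the least weight of a bounded-error search is therefore
\begin{equation}
W=\begin{cases}\Theta\big((Nm)^{3/4}\big)&\text{for almost all classical tables},\\[2pt] \Theta(Nm)&\text{for a table held in qubits}.\end{cases}
\end{equation}
The same orders hold for $T_c$ alone among circuits with $O(\sqrt N)$ queries. For a classical table they should be compared with $\Theta(Nm)$ for a linear scan and $\Theta(N\sqrt m)$ for Grover search with select-swap lookups.

Finally, we include the target reflection in the $T$-depth, as Ref.~\cite{Park} does. A tree of Toffoli gates implements it with $O(m)$ gates in depth $O(\log m)$. By Eq.~\eqref{eq:full}, the full $T$-depth is then $O(\sqrt N\log m)$.

The remaining logarithm can be removed with Theorem~1.1 of Ref.~\cite{FS}. That theorem states that a Clifford+$T$ circuit of depth $d$ on $k$ qubits has an exact, clean implementation of constant depth over Clifford+$T$ and fan-out gates, on $\mathrm{poly}(k)2^{O(d^2)}$ qubits. Fan-out is a Clifford gate. For $m=\mathrm{polylog}(N)$, the reflection thus has $d_f=O(1)$ and $c_f=N^{o(1)}$. Key search in a classical table, with every component included, then has
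\begin{equation}
T\text{-depth}=O(\sqrt N),\qquad T\text{-count}=O\big((Nm)^{3/4}\big).
\end{equation}
In the register model the corresponding costs are $O(\sqrt N)$ and $O(Nm)$, in place of the $O(\sqrt N\log N)$ and $O(N^{3/2}m)$ of Ref.~\cite{Park}. Theorems~\ref{thm:upper} and~\ref{thm:lower} do not rely on Ref.~\cite{FS}.

\section{Discussion}\label{sec:discussion}

We have determined, up to constant factors, the non-Clifford cost of searching stored data with unitary circuits. For a classical table, a polynomial advantage over scanning survives when every $T$ gate is counted, and its exponent is $3/4$. For a table held in qubits the $T$-count must be linear, but the quadratic saving in queries then costs only a constant factor more gates than reading the table once. In both cases the optimal $T$-count is compatible with Grover's query constant, to within $\epsilon$, and with $O(1)$ layers of $T$ gates per query on average.

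The scale $\sqrt{Nm}$ governs both sides of the result for classical tables. In the algorithm it is the cost of loading one block and also the cost of searching that block. In the lower bound it is the weight at which a segment first has enough freedom to describe the whole table. Such a segment advances the amplitude of a typical target by only about $(Nm)^{-1/4}$, so $(Nm)^{1/4}$ of them are needed.

The scope of these results is limited in three ways. First, the sublinear bound concerns $T$ gates. The compiled circuit has $O((Nm)^{5/4})$ Clifford gates, fewer than the $O(N^{3/2}m)$ of repeated lookups but more than a scan. We claim no advantage in total gate count over classical search, and the hardware objections of Ref.~\cite{JR} still apply. Second, the criterion is a black box. If both the key and the table are known to a classical computer, no quantum search is needed. Third, Theorem~\ref{thm:lower} does not cover general mid-circuit measurement with feed-forward. Our proof allows any initial state, and with feed-forward a stock of magic states would make $T$ gates free, as noted in a related context in Ref.~\cite{GKZ}. An adaptive lower bound would thus need a different argument.

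Two questions remain open: whether feed-forward can lower the exponent $3/4$, and whether the optimal $T$-count can be reached with only $O(Nm)$ Clifford gates.

\end{document}
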